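\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Isoperimetric inequalities for chords and\\ the minimizers of all generalized tangent-point energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that round circles minimize the generalized tangent-point energy $\TP^{(p,q)}$ among closed curves of given length in $\R^n$, for every $q\ge1$ and every $p\in[q+1,2q+1)$. This settles a conjecture of D\"ohrer and Dohmen. Circles are the only minimizers unless $(p,q)=(2,1)$. Along the way we obtain a sharp and stable bound for the mean distance between a space curve and its tangent lines.
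\end{abstract}

\tableofcontents

\section{Introduction}

A knot energy is meant to select a well-shaped representative of each knot class. A first test is whether its absolute minimizer at fixed length is the round circle and nothing else; such energies are called \emph{basic}. Abrams, Cantarella, Fu, Ghomi and Howard \cite{ACFGH} showed that most O'Hara energies pass this test. Dohmen and Scholtes \cite{DS} recently did the same for integral Menger curvature.

This article concerns the tangent-point energies, which go back to Buck and Orloff \cite{BO} and to Gonzalez and Maddocks \cite{GM}. Their self-avoidance was established by Strzelecki and von der Mosel \cite{SvdM}. Blatt and Reiter \cite{BR} extended them to the two-parameter family
\[
\TP^{(p,q)}(\gamma)=\int_{\mathbb T}\int_{\mathbb T}
\frac{|P^\perp_{\gamma'(x)}(\gamma(y)-\gamma(x))|^q}{|\gamma(y)-\gamma(x)|^p}\,|\gamma'(x)|\,|\gamma'(y)|\dd x\dd y .
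\]
Here $\mathbb T=\R/\mathbb Z$, the map $P_v^\perp$ is the orthogonal projection onto $v^\perp$, and $\gamma$ lies in the class $W^{1,1}_{\mathrm{i,r}}(\mathbb T,\R^n)$ of injective, absolutely continuous curves with $\gamma'\ne0$ almost everywhere.

For $p=2q$ the minimality of circles is due to Volkmann and Blatt \cite{V}. D\"ohrer and Dohmen \cite{DD} proved it for $p=q+1$ and for $p\in[q+1,2q+1)\cap[2q-2,4q-2]$, and among convex curves also for $2q<p<2q+1$. They conjectured that it holds for all $q\ge1$ and $p\in[q+1,2q+1)$. Later, Dohmen and von der Mosel \cite{DvdM} treated hypersurfaces. For plane curves their result adds the range $q\ge3$, $\max\{q+1,2q-4\}\le p\le 2q-2$. Away from the line $p=q+1$, all these results are confined to a strip around $p=2q$.

\subsection{Main Results}

We prove the conjecture in full. The first theorem gives the lower bound, and the second describes the case of equality.

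\begin{theorem}[Sharp lower bound]\label{thm:main}
Let $n\ge2$, $q\ge1$ and $q+1\le p<2q+1$. Every $\gamma\in W^{1,1}_{\mathrm{i,r}}(\mathbb T,\R^n)$ of length $L$ satisfies
\begin{equation}\label{eq:main}
\TP^{(p,q)}(\gamma)\ge L^{q+2-p}\,\pi^{p-q}\int_0^1\sin(\pi w)^{2q-p}\dd w .
\end{equation}
The right-hand side is the energy of a circle of length $L$.
\end{theorem}

\begin{theorem}[Uniqueness of minimizers]\label{thm:unique}
If $(p,q)\ne(2,1)$, equality holds in \eqref{eq:main} only for circles. If $(p,q)=(2,1)$, it holds exactly for planar convex curves.
\end{theorem}

In particular, every self-repulsive energy of the family ($q>1$, $q+2\le p<2q+1$) is basic. The range of $p$ cannot be enlarged. For $p<q+1$ the infimum is zero \cite{DD}, and for $p\ge2q+1$ circles have infinite energy.

The main difficulty is the case of large $2q-p$. The energy then concentrates on chords that are almost normal to the curve, and in the limit it no longer distinguishes circles from other curves of constant width. The following inequality is adapted to this limit. For a unit speed curve let
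\[
W(x)=\max_y|P^\perp_{\gamma'(x)}(\gamma(y)-\gamma(x))|
\]
be the largest distance of the curve from its tangent line at $\gamma(x)$.

\begin{theorem}[Distance from the tangent lines]\label{thm:W}
Let $\gamma$ be a closed unit speed curve of length $L$ in $\R^n$. Let $\delta$ be the minimum of $\frac1L\int_0^L\operatorname{dist}(\gamma'(x),\Pi)^2\dd x$ over all two-dimensional subspaces $\Pi$. Then
\[
\frac1L\int_0^LW(x)\dd x\le\frac L\pi\Big(1-0.28\big(\delta-\tfrac14\delta^2\big)\Big).
\]
\end{theorem}

Planar curves of constant width give equality.

For $p>2q$ we use the Fenchel theorem of \cite{DD}, but we compare different distances along the curve instead of treating each one separately. For $p<2q-2$ we begin with the symmetrization of \cite{DD} and then use the angle between chord and tangent as the variable of integration. Chords parametrized by their direction also appear in \cite{DvdM}. Chords that are far from normal are handled by a calibration in the spirit of Pleijel \cite{P} and H\'elein \cite{H}. For the remaining chords, Theorem~\ref{thm:W} shows that a counterexample is almost planar, and we compare it with its projection to a plane. The planar inequality needed there is proved by Hurwitz's Fourier method, applied to the distribution of tangent directions as in \cite{CP}. Theorem~\ref{thm:W} uses a positive definite kernel on orthonormal frames; see \cite{NOP} for related kernels on tangent directions.

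Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:iso} contains the planar inequality and Theorem~\ref{thm:W}. In Section~\ref{sec:fun} we bound the minorants of the energy, and in Section~\ref{sec:proof} we prove Theorems~\ref{thm:main} and~\ref{thm:unique}. The appendix collects elementary estimates. Some of these use numerical values of explicit functions and one-dimensional integrals, which are listed there.

\section{Preliminaries}\label{sec:pre}

By scaling and reparametrization we assume from now on that $\gamma:\R/\pi\mathbb Z\to\R^n$ has unit speed. Put $t=\gamma'$. Brackets $\av{\cdot}$ denote the mean over the curve parameters that are not held fixed. For $x<y<x+\pi$ let
\[
r=|\gamma(y)-\gamma(x)|,\qquad \varphi=\frac{\gamma(y)-\gamma(x)}r,\qquad
\theta_1=\measuredangle(t(x),\varphi),\qquad\theta_2=\measuredangle(t(y),\varphi).
\]
We write $s_i=\sin\theta_i$, $c_i=\cos\theta_i$, and $s=\sin\theta$, $c=\cos\theta$ for a free angle $\theta\in[0,\pi]$. The substitution $(x,y)\mapsto(y,x+\pi)$ turns $(\theta_1,\theta_2)$ into $(\pi-\theta_2,\pi-\theta_1)$; we call this \emph{symmetry}.

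For almost every $x$, the function $\theta_1(x,\cdot)$ is locally Lipschitz and runs from $0$ to $\pi$. Almost everywhere we have
\begin{equation}\label{eq:der}
\partial_yr=c_2,\qquad|\partial_y\theta_1|\le|\partial_y\varphi|=\frac{s_2}r,\qquad|\partial_x\theta_2|\le|\partial_x\varphi|=\frac{s_1}r .
\end{equation}
Set
\[
\alpha=p-q\ge1,\qquad\beta=2q-p>-1,\qquad b_\beta=\frac1\pi\int_0^\pi s^\beta\dd\theta .
\]
Then \eqref{eq:main} reads
\begin{equation}\label{eq:goal}
\av{s_1^qr^{-\alpha}}\ge b_\beta .
\end{equation}
On the circle, $\theta_1=\theta_2=y-x$ and $r=s_1$, so equality holds.

We quote two results. The Fenchel theorem for Gauss maps \cite[Theorem~1.4]{DD} and the Wirtinger-type inequality of \cite{ACFGH} state that, for each $w\in(0,\pi)$,
\begin{equation}\label{eq:quoted}
\Big\langle\Big|\frac{\mathrm d}{\mathrm dx}\varphi(x,x+w)\Big|\Big\rangle\ge2,\qquad\av{r(x,x+w)^2}\le\sin^2w .
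\end{equation}
The first of these theorems also states that $\int_x^{x+\pi}|\partial_y\varphi|\dd y=\pi$ for almost all $x$ if and only if $\gamma$ is planar and convex.

\begin{definition}
A \emph{weight} is a function $g=Gs^2\not\equiv0$ on $[0,\pi]$, where $G\ge0$ is continuous, symmetric about $\pi/2$ and nondecreasing on $[0,\pi/2]$. Its mean value is $\bar g$. With $X=r/s_1$ we define
\[
\F_g=\av{g(\theta_1)\,X^{1-\alpha}\,(\partial_y\theta_1)_+}.
\]
For $0<\theta<\pi$ let $y(x,\theta)$ be the first $y>x$ with $\theta_1(x,y)=\theta$. We write $\E_g$ for the expectation when $x$ is uniform and $\theta$ is independent of $x$ with density proportional to $g$. Under $\E_g$, all chord quantities are evaluated at $(x,y(x,\theta))$.
\end{definition}

Note that $\F_g$ is additive in $g$ and that $y(x,\theta)$ increases with $\theta$.

\begin{lemma}\label{lem:first}
Every weight satisfies $\F_g\ge\bar g\,\big(1-(\alpha-1)\,\E_g\log X\big)$, where the right-hand side is read as $\bar g$ if $\alpha=1$.
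\end{lemma}

\begin{proof}
Fix $x$. For almost every $\theta$, the derivative $\partial_y\theta_1$ exists and is nonzero at all preimages of $\theta$. It is then positive at the first one. The area formula gives $\F_g\ge\bar g\,\E_gX^{1-\alpha}$, and $X^{1-\alpha}\ge1-(\alpha-1)\log X$.
\end{proof}

\begin{lemma}\label{lem:rigid}
If $s_1=s_2$ and $\partial_y\theta_1=s_2/r$ almost everywhere, then $\gamma$ is a circle.
\end{lemma}

\begin{proof}
For almost every $x$, the path $\varphi(x,\cdot)$ joins $t(x)$ to $-t(x)$ and has length $\pi$. Thus $\gamma$ lies in a half-plane bounded by its tangent line $T_x$. Differentiating $c_1=t(x)\cdot\varphi$ in $y$ gives $t(x)\cdot t(y)=\cos(\theta_1+\theta_2)$. So at almost every pair, either $\theta_1=\theta_2$ or $t(y)=-t(x)$.

Suppose that the second case has positive measure. There are only two supporting lines of each direction, so some line $T$ is the tangent line at all $y$ in a set of positive measure. For almost all $x$ and almost all such $y$, the equation $rs_1=rs_2$ says that $\operatorname{dist}(\gamma(y),T_x)=\operatorname{dist}(\gamma(x),T)$. Hence $T_x$ is parallel to $T$ for almost every $x$, which is impossible for an embedded closed curve.

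Therefore $\theta_1=\theta_2$, and $\partial_y(s_1/r)=(c_1s_2-s_1c_2)/r^2=0$. So $r$ is a constant multiple of $\sin\theta_1$, which is the polar equation of a circle.
\end{proof}

\section{Two isoperimetric inequalities for chords}\label{sec:iso}

\subsection{Chords of a plane projection}

Let $\tilde\gamma$ be the orthogonal projection of $\gamma$ to a plane, which we identify with $\mathbb C$. Write $\tilde\gamma'=ke^{i\psi}$ with $k\ge0$, and put
\[
\xi+i\eta=e^{-i\psi(x)}\big(\tilde\gamma(y)-\tilde\gamma(x)\big),\qquad
\mathcal S=\frac{\xi\sin2\theta-|\eta|\cos2\theta}{s^2}\quad\text{at }y=y(x,\theta).
\]

\begin{lemma}\label{lem:plane}
Let $g$ be a weight, let $0\le\ell(x)\le k(x)$ be measurable, and let $\omega=\frac12(k+\ell)$. Then
\[
\E_g[\ell\mathcal S]\le\av\omega^2-\tfrac23\big(1-4\E_gc^2\big)\,|\av{\omega e^{2i\psi}}|^2 .
\]
\end{lemma}

\begin{proof}
Normalize $\int_0^\pi g=1$. Let $K(\theta)=\int_\theta^{\pi/2}G(\vartheta)(\sin2\vartheta-i\cos2\vartheta)\dd\vartheta$. Let $h_K(\phi)=\max_\theta e^{i\phi}\cdot K(\theta)$ be the support function of this arc, where the dot is the real scalar product. Since $K(\pi-\theta)=\overline{K(\theta)}$, the function $h_K$ is even.

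Fix $x$. The curve $\mathbf c=\xi+i|\eta|$ starts and ends at $0$. Because $y(x,\cdot)$ is monotone, Fubini's theorem gives
\begin{equation}\label{eq:worm}
\int_0^\pi g\,\mathcal S\dd\theta=\int_x^{x+\pi}\mathbf c'(y)\cdot K(\vartheta(y))\dd y\le\int_x^{x+\pi}k(y)\,h_K(\psi(y)-\psi(x))\dd y ,
\end{equation}
where $\vartheta$ is the generalized inverse of $y(x,\cdot)$.

Let $0\le\phi\le\pi$. The function $e^{i\phi}\cdot K(\theta)$ has derivative $-G\sin(2\theta-\phi)$. Its value at $0$ is at least its value at $\pi$, because $\int_0^\pi G\cos2\theta\le0$. So it is maximal at $\theta=\phi/2$, and $h_K(\phi)=\int_{\phi/2}^{\pi/2}G\sin(2\theta-\phi)\dd\theta$. Computing Fourier coefficients, we find that $\pi h_K$ differs by a multiple of $\cos\phi$ from
\[
h(\phi)=1-\sum_{j\ge2}a_j\cos j\phi,\qquad a_j=\frac2{j^2-1}\int_0^{\pi/2}G\,(\cos2j\theta-\cos2\theta)\dd\theta .
\]
All $a_j$ are nonnegative. Indeed, $G$ is nondecreasing, and for $0\le\theta_0\le\pi/2$,
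\[
\int_{\theta_0}^{\pi/2}(\cos2j\theta-\cos2\theta)\dd\theta=\frac{j\sin2\theta_0-\sin2j\theta_0}{2j}\ge0 .
\]
Moreover $a_2=\frac23(1-4\E_gc^2)$. Also $h\ge0$, since removing the first harmonic of a support function moves the origin to the Steiner point, which lies in the convex hull \cite{S}.

As $\av{ke^{i\psi}}=0$, the first harmonic does not contribute to \eqref{eq:worm}. Mark evaluation at $y$ by a prime. Then $\frac12(\ell k'+k\ell')=\omega\omega'-\frac14(k-\ell)(k'-\ell')\le\omega\omega'$, and hence
\[
\E_g[\ell\mathcal S]\le\av{\ell k'h(\psi'-\psi)}\le\av{\omega\omega'h(\psi'-\psi)}=\av\omega^2-\sum_{j\ge2}a_j|\av{\omega e^{ij\psi}}|^2 .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:plane}
If $\gamma$ is planar, take $\tilde\gamma=\gamma$ and $\ell=k=1$. Then $\mathcal S=X$, and $a_2\ge0$ gives $\E_gX\le1$. By Lemma~\ref{lem:first}, $\F_g\ge\bar g$ for every weight. For plane curves this replaces Section~\ref{sec:fun} and the appendix.
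\end{remark}

\subsection{The distance from the tangent lines}

Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $C=\av{t\otimes t}$. The number $\delta$ of Theorem~\ref{thm:W} equals $1-\lambda_1-\lambda_2$. Put
\[
a=2\lambda_1-1,\qquad R=\frac\pi2\sqrt{\lambda_1},\qquad\D=1-\av W .
\]
Since $\gamma$ is closed, every chord vector $v$ satisfies $|v\cdot e|\le\frac\pi2\av{|t\cdot e|}\le\frac\pi2\sqrt{e\cdot Ce}$ for all $e\in\R^n$. In an eigenbasis of $C$ this means
\begin{equation}\label{eq:bessel}
v_i=0\ \text{ if }\lambda_i=0,\qquad\sum_{\lambda_i>0}\frac{v_i^2}{\lambda_i}\le\frac{\pi^2}4 .
\end{equation}
In particular, $r\le R$. The next lemma contains Theorem~\ref{thm:W}.

\begin{lemma}\label{lem:W}
We have $\D\ge0.28\,(\delta-\frac14\delta^2)$ and $\D\ge0.47\,a_+^2$.
\end{lemma}

\begin{proof}
The harmonic extension of $\frac\pi2|\Im U|$ from the unit circle to the disk is
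\[
\mathcal H(U)=1-2\sum_{j\ge1}\frac{\Re U^{2j}}{4j^2-1}.
\]
We first show that, whenever $|U|+|V|\le1$,
\begin{equation}\label{eq:kernel}
\tfrac\pi2|\Im U|\le\mathcal H(U)+\mathcal H(V)-1-0.28\,(1-|U|^2-|V|^2).
\end{equation}
Write $U=\varrho e^{i\phi}$, and let $P_z(\phi)=1+2\sum_{j\ge1}z^j\cos j\phi$ be the Poisson kernel. Comparing coefficients gives
\[
\mathcal H(U)-\tfrac\pi2|\Im U|=\varrho\int_\varrho^1\!\!\int_0^1u^{-2}P_{u^2v^2}(2\phi)\dd v\dd u .
\]
This is smallest at $\phi=\pi/2$, where it equals $F(\varrho)=(\varrho+\varrho^{-1})\arctan\varrho-\frac\pi2\varrho$. Put $z=1-\varrho$. Since $1-\mathcal H(V)\le\frac23|V|^2+\frac13|V|^4$ and $|V|\le z$, it suffices to show
\[
F(\varrho)\ge0.56z+\tfrac8{75}z^2+\tfrac13z^4 .
\]
We have $F(1)=0$, $F'(1)=1-\frac\pi2$ and $F''(\varrho)=4\int_0^1v^2(1+\varrho^2v^2)^{-2}\dd v\ge\frac\pi2-1$. Hence $F\ge0.57(z+\frac12z^2)$, which suffices for $z\le\frac34$. For $z\ge\frac34$ use $F\ge1-\frac\pi2\varrho$. This affine function dominates the convex right-hand side at $z=\frac34$ and at $z=1$. So \eqref{eq:kernel} holds.

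Choose a measurable unit vector $e(x)\perp t(x)$ with $W(x)=\max_ye(x)\cdot(\gamma(y)-\gamma(x))$. Primes again mark evaluation at $y$. Then $\av W\le\frac\pi2\av{|e\cdot t'|}$. Let $\mathbf z=(t+ie)/\sqrt2\in\mathbb C^n$, and put
\[
U=\sum_j\mathbf z_j\overline{\mathbf z_j'},\qquad V=\sum_j\mathbf z_j\mathbf z_j'.
\]
For suitable phases $\phi,\phi'$ we have $|U|+|V|=2\Re(e^{i\phi}\mathbf z)\cdot\Re(e^{i\phi'}\mathbf z')\le1$. Furthermore,
\[
\tfrac12\big(|e\cdot t'|+|e'\cdot t|\big)=\max\{|\Im U|,|\Im V|\},\qquad\av{\Re(U^j+V^j)}=2\,|\Re\av{\mathbf z^{\otimes j}}|^2\ge0 .
\]
With $C_e=\av{e\otimes e}$, the last mean equals $\frac12|C-C_e|^2$ for $j=2$. Also $\av{|U|^2+|V|^2}=\frac12|C+C_e|^2$. The right-hand side of \eqref{eq:kernel} is symmetric in $U$ and $V$, so averaging yields
\[
\D\ge\tfrac13|C-C_e|^2+0.28\big(1-\tfrac12|C+C_e|^2\big)\ge0.28\,(1-2\operatorname{tr}CC_e)+0.19\,|C-C_e|^2 .
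\]
In an eigenbasis of $C$ we have $(C_e)_{11}\le1-\lambda_1$, because $e\perp t$. Thus $|C-C_e|\ge a_+$ and $\operatorname{tr}CC_e\le\lambda_1(1-\lambda_1+\lambda_2)$. This gives
\[
\D\ge0.28\big(a^2+(1+a)\delta\big)+0.19\,a_+^2 ,
\]
and both claims follow.
\end{proof}

\section{Minimizing functionals of the chord angle}\label{sec:fun}

\subsection{A calibration}

For a weight $g$ define
\[
\Gamma(\theta)=\int_0^\theta g,\qquad Z=\bar g+(\Gamma-\bar g\theta)\cot\theta,\qquad N_g=\frac{2Z-g}{\bar g\,s^2}-1,\qquad\varepsilon_g=\frac12\sup_J|J|\int_JN_g ,
\]
where $J$ ranges over the subintervals of $[0,\pi]$. The functions $Z$ and $N_g$ are symmetric about $\pi/2$, and $0\le Z=O(s^2)$. If $N_g\le0$, then $\varepsilon_g=0$.

\begin{lemma}\label{lem:cal}
Suppose that $r\le R_0$ for all chords and that
\begin{equation}\label{eq:A}
g\,(1-s/R_0)\le2Z\quad\text{on }[0,\pi].
\end{equation}
Then $\F_g\ge\bar g\,(1-(\alpha-1)\varepsilon_g)$.
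\end{lemma}

\begin{proof}
An index $i$ denotes evaluation at $\theta_i$. Put $\kappa=r\,\partial_y\theta_1$, so that $|\kappa|\le s_2$. The function $g_1X\partial_y\theta_1=g_1\kappa/s_1$ is bounded, and $X^{1-\alpha}\ge1+(\alpha-1)(1-X)$. We may therefore assume that $g_1\partial_y\theta_1$ is integrable, since otherwise $\F_g=\infty$. Its mean is $\bar g$. So it remains to prove
\[
\mathcal I:=\av{g_1(1-X)(\partial_y\theta_1)_+}\ge-\bar g\,\varepsilon_g .
\]
The function $H=(\Gamma-\bar g\theta)/s$ is $C^1$ on $[0,\pi]$ and odd about $\pi/2$. It satisfies $Z=\bar g+Hc$ and $H's=g-Z$. Since $rH_1$ vanishes at both ends of $[x,x+\pi]$,
\[
0=\av{\partial_y(rH_1)}=\av{H_1c_2+(g_1-Z_1)\kappa/s_1}.
\]
Hence $\av{g_1(1-X)\partial_y\theta_1}=\av{\bar g+H_1c_2-Z_1\kappa/s_1}$. By \eqref{eq:A},
\[
g_1(1-X)(\partial_y\theta_1)_-=-g_1\Big(1-\frac{s_1}r\Big)\frac{\kappa_-}{s_1}\ge-\frac{2Z_1\kappa_-}{s_1}.
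\]
We add these two relations and use $\kappa+2\kappa_-=|\kappa|\le s_2$. By symmetry,
\[
\mathcal I\ge\Big\langle\bar g+H_1c_2-Z_1\frac{s_2}{s_1}\Big\rangle
=\frac12\Big\langle\sin(\theta_2-\theta_1)\Big(\frac{H_2}{s_2}-\frac{H_1}{s_1}\Big)-\bar g\,\frac{(s_1-s_2)^2}{s_1s_2}\Big\rangle ,
\]
where the last integrand is extended continuously to $s_1s_2=0$. The Cauchy--Schwarz inequality gives
\[
\frac{(s_1-s_2)^2}{s_1s_2}=s_1s_2\Big(\int_{\theta_1}^{\theta_2}\frac{\cot\theta}s\dd\theta\Big)^2\le\sin(\theta_2-\theta_1)\int_{\theta_1}^{\theta_2}\cot^2\theta\dd\theta .
\]
Finally, $(H/s)'-\bar g\cot^2\theta=-\bar gN_g$. Thus
\[
\mathcal I\ge-\frac{\bar g}2\Big\langle\sin(\theta_2-\theta_1)\int_{\theta_1}^{\theta_2}N_g\Big\rangle\ge-\bar g\,\varepsilon_g .\qedhere
\]
\end{proof}

\subsection{Almost planar curves}

\begin{theorem}\label{thm:almost}
Suppose that $\D\le\frac1{84}$. Let $g$ be a weight that vanishes for $c^2>0.305$ and satisfies $\E_g\cot^2\theta\le\frac1{45}$ and $\E_g\cot^4\theta\le0.0016$. Then $\E_g\log X\le0$.
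\end{theorem}

\begin{proof}
Write $\E=\E_g$. By Remark~\ref{rem:plane} we may assume $\delta>0$, and we may assume that $\E\log X$ is finite. Lemma~\ref{lem:W} gives
\[
\delta\le0.043,\qquad-\delta\le a\le0.16,\qquad R\le1.2,\qquad d_0:=\frac\delta{\lambda_1-\delta}=\frac{2\delta}{1+a-2\delta}\le0.1 .
\]
We project onto the plane of the first two eigenvectors of $C$, with the first as real axis. Decompose $t=\tilde t+t^\perp$ and $\varphi=\tilde\varphi+\varphi^\perp$ accordingly, where $t=t(x)$. Put
\begin{gather*}
m=|t^\perp|,\qquad k=\sqrt{1-m^2},\qquad u=1-k,\qquad d=|\varphi^\perp|,\\
\chi=t^\perp\cdot\varphi^\perp,\qquad D=Xd,\qquad Y=R^2/s^2-1 .
\end{gather*}
Then $\av{m^2}=\delta$. On the support of $g$ we have $0<Y\le1.072$, and \eqref{eq:bessel} yields
\begin{equation}\label{eq:D}
sD\le\tfrac\pi2\sqrt\delta\le0.326,\qquad D\le0.4,\qquad D^2\le d_0(Y+1-X^2).
\end{equation}

\emph{Step 1: the projected chord.} Let $\Phi(z)=\frac12(z+z^2)$, and choose
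\[
\mu=k(1+\tfrac12m^2)\le1,\qquad\ell=\mu k=1-\Phi(m^2).
\]
Put $z=\min\{1,(m^2+d^2-2c\chi)/s^2\}$. Since $m^2+d^2-2c\chi=s^2m^2+|\varphi^\perp-c\,t^\perp|^2$, we have $z\ge m^2$. Also $\tilde t\cdot\tilde\varphi=c-\chi$, and $|\chi|\le md$ gives
\[
|\tilde t\wedge\tilde\varphi|^2=(1-m^2)(1-d^2)-(c-\chi)^2\ge s^2(1-z).
\]
The function $\sqrt{1-z}\,(1+z/2)$ decreases, so $\mu\sqrt{1-z}\ge1-\Phi(z)$. With $\kappa=1-2c^2\in(0,s^4]$ we obtain
\[
k\mathcal S\ge X\big(2c(c-\chi)+\kappa\sqrt{1-z}\big),\qquad
1-\frac{\ell\mathcal S}X\le2(1-\mu)c^2+2\mu c\chi+\kappa\Phi(z).
\]
From $s^2z\le\min\{1,m^2+d^2+2(c\chi)_-\}$ we get $(s^2z)^2\le(m^2+d^2)^2+4(c\chi)_-$. Therefore
\[
\kappa\Phi(z)\le\Phi(m^2+d^2)-\frac\kappa{s^2}\,c\chi+2(c\chi)_- .
\]
Now distinguish the two signs of $c\chi$, and use $2-\kappa/s^2=1/s^2$ and $2(1-\mu)=(2+k)u^2$. This gives
\begin{equation}\label{eq:loss}
X-\ell\mathcal S\le X\Phi(m^2+d^2)+\frac{|c|mD}{s^2}+(2+k)u^2\,(c^2X+|c|mD).
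\end{equation}

\emph{Step 2: the error terms.} For fixed $x$, the average in $\theta$ of the last term of \eqref{eq:loss} is at most $(2+k)(0.027+0.049m)\,u^2\le0.2u^2$. Here we used $c^2X\le1.2\cot^2\theta$, $|c|D\le0.326|\cot\theta|$ and $(2+k)m\le2.21$. Since $\E(c^2/s^4)\le0.024$, the middle term has expectation at most
\[
\sqrt{0.024\,\delta\,\E D^2}\le0.06\,\delta+0.1\,\E D^2 .
\]
For the first term let $\Psi(X)=X-1-\log X$. By \eqref{eq:D} and Lemma~\ref{lem:elem},
\[
X\Phi(m^2+d^2)-\Psi(X)\le\Phi(m^2)+0.3u^2+(0.1Y+0.175Y^2)m^2+\tfrac12D^2+D^4 .
\]
With $v=(1-X)_+$ we have $1-X^2\le-2\log X-2v^2$ and $D^4\le d_0^2(Y+2v)^2\le d_0^2(\frac32Y^2+12v^2)$. As $d_0\le0.1$, it follows that
\[
0.6D^2+D^4\le0.6\,d_0Y+1.5\,d_0^2Y^2-1.2\,d_0\log X .
\]

\emph{Step 3: the planar inequality.} Let $\omega=\frac12(k+\ell)$ and $\epsilon=1-\av\omega$. Since $u=\frac12m^2+\frac12u^2$,
\[
2\epsilon=\av{\Phi(m^2)}+\tfrac12\delta+\tfrac12\av{u^2},\qquad\tfrac12\delta\le\epsilon\le\delta .
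\]
From $\omega\ge k^2$ we get $\av{\omega\cos2\psi}\ge2\av{k^2\cos^2\psi}-\av\omega=a+\epsilon$. Lemma~\ref{lem:plane} therefore gives
\[
\E[\ell\mathcal S]\le(1-\epsilon)^2-0.6\,(a+\epsilon)_+^2 .
\]
Now write $\log X=\ell\mathcal S-1+(X-\ell\mathcal S)-\Psi(X)$ and insert all these estimates. The terms $\av{\Phi(m^2)}$ and $\av{u^2}$ cancel, and we are left with
\begin{equation}\label{eq:sum}
\begin{aligned}
(1+1.2d_0)\,\E\log X\le{}&\epsilon^2-0.6(a+\epsilon)_+^2-0.44\,\delta\\
&+(0.1\delta+0.6d_0)\,\E Y+(0.175\delta+1.5d_0^2)\,\E Y^2 .
\end{aligned}
\end{equation}

\emph{Step 4: the sign of the right-hand side.} We have $\E Y\le\bar Y:=0.2612+1.2612a$. Also $\E Y^2\le\bar Y^2+R^4\,\E\cot^4\theta\le\bar Y^2+0.0034$. Put $Q=\bar Y/(0.914+a)$. As $d_0\le2\delta/(0.914+a)$, the second line of \eqref{eq:sum} is at most $\delta f(a)$, where
\[
f(a)=0.1\bar Y+0.175\bar Y^2+1.2Q+0.258Q^2+0.0018 .
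\]
On $[-0.043,0.16]$ we have $0.77\le Q'\le1.18$ and $Q''\le-1.86Q'$, so $f$ is concave. Since $f(0)=0.4038\ldots$ and $f'(0)=1.679\ldots$, this gives $f(a)\le0.405+1.7a$. Finally,
\[
1.7a\delta-0.6(a+\epsilon)_+^2+\epsilon^2\le1.205\,\delta^2-1.7\epsilon\delta+\epsilon^2\le0.605\,\delta^2 .
\]
So the right-hand side of \eqref{eq:sum} is at most $\delta\,(0.605\,\delta-0.035)<0$.
\end{proof}

\section{Minimizing all tangent-point energies}\label{sec:proof}

We now prove \eqref{eq:goal} together with its equality cases. This establishes Theorems~\ref{thm:main} and~\ref{thm:unique}. We may assume that the energy is finite.

\subsection{The case $p>2q$}

Here $-1<\beta<0$. For fixed $w=y-x$ define
\[
A(w)=\tfrac12\av{(s_1+s_2)/r},\qquad M(w)=\tfrac12\av{s_1+s_2},\qquad E(w)=\tfrac12\av{(s_1^q+s_2^q)\,r^{-\alpha}}.
\]
By symmetry, $\av{s_1^qr^{-\alpha}}=\frac2\pi\int_0^{\pi/2}E$. By \eqref{eq:der} and \eqref{eq:quoted}, $A\ge1$. Apply H\"older's inequality with the reciprocal exponents $1/\alpha$, $-\beta/\alpha$ and $(q-1)/\alpha$, whose sum is $1$. It gives $A^\alpha\le EM^{-\beta}$, and hence
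\[
E\ge AM^\beta\ge1 .
\]
In particular $A$ is integrable. Let $\Theta(w)=\int_0^wA$, and let $w_0\le\pi/2$ be the point where $\Theta(w_0)=\pi/2$. Integrating \eqref{eq:der} gives $\frac12\av{\theta_1+\theta_2}\le\Theta(w)$. By concavity of the sine, $M\le\sin\Theta$ on $(0,w_0)$. Therefore
\[
\int_0^{\pi/2}E\ge\int_0^{w_0}\Theta'\sin^\beta\Theta\dd w+\Big(\frac\pi2-w_0\Big)\ge\frac\pi2\,b_\beta .
\]
If equality holds, then $w_0=\pi/2$, $\Theta(w)=w$ and $M=\sin w$. Strict concavity gives $\theta_1=\theta_2=y-x$ almost everywhere, and then $r=\sin(y-x)$ by \eqref{eq:der}. So $\gamma$ is congruent to the circle.

\subsection{The case $2q-2\le p\le2q$}

This range is covered by \cite{DD}, and we include the short argument. By \eqref{eq:der}, symmetry, and the inequalities of Young and H\"older,
\[
b_\beta\le\av{s_1^\beta s_2/r}\le\av{s_1^{\beta+1}/r}\le\av{s_1^qr^{-\alpha}}^{(\beta+1)/q}\av{r^\beta}^{(\alpha-1)/q}.
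\]
Since $0\le\beta\le2$, \eqref{eq:quoted} and Jensen's inequality give $\av{r^\beta}\le b_\beta$. This proves \eqref{eq:goal}.

Suppose that equality holds and $q>1$. Then $s_1=s_2$ almost everywhere. For $\beta>0$ this follows from the second inequality, and for $\beta=0$ from the third, which makes $s_1/r$ constant. The first inequality then gives $\partial_y\theta_1=s_2/r$, and Lemma~\ref{lem:rigid} applies. For $(p,q)=(2,1)$, equality means that $\int|\partial_y\varphi|\dd y=\pi$ for almost every $x$, that is, $\gamma$ is planar and convex.

\subsection{The case $p<2q-2$}

Now $\beta>2$, so $s^\beta$ is a weight. By symmetry, Young's inequality and \eqref{eq:der},
\[
\av{s_1^qr^{-\alpha}}\ge\av{s_1^{q-1}s_2\,r^{-\alpha}}\ge\F_{s^\beta}.
\]
If both inequalities are equalities, the hypotheses of Lemma~\ref{lem:rigid} hold. It therefore suffices to prove $\F_{s^\beta}\ge b_\beta$. Assume to the contrary that
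\begin{equation}\label{eq:contra}
\F_{s^\beta}<b_\beta .
\end{equation}

\emph{Step 1: a first bound for $\D$.} Lemma~\ref{lem:first} shows that $\alpha>1$ and $\E_{s^\beta}\log X>0$. We have $X\le W/s^2$ and $\E_{s^\beta}s^{-2}=\beta/(\beta-1)$. Jensen's inequality thus gives $\D\le1/\beta$. By Lemma~\ref{lem:W}, $R^2\le\frac{\pi^2}8\big(1+(0.47\beta)^{-1/2}\big)$. Hence all chords have length at most
\[
\tfrac\pi2\ \text{ in general},\qquad1.37\ \text{ if }\beta\ge8,\qquad1.3\ \text{ if }\beta\ge16,\qquad1.25\ \text{ if }\beta\ge34 .
\]
For $\beta\le34$, Lemmas~\ref{lem:cal} and~\ref{lem:weights}(i) now contradict \eqref{eq:contra}. So $\beta>34$.

\emph{Step 2: splitting the weight.} For $0\le\tau<1$ put $\Lambda=(1-\tau)^{\beta/2-1}$ and
\begin{equation}\label{eq:split}
g_{\beta,\tau}=s^2\min\{1,s^{\beta-2}/\Lambda\},\qquad g^*=s^2(s^{\beta-2}-\Lambda)_+,\qquad\rho=\Lambda\,\bar g_{\beta,\tau}/\bar g^*,
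\end{equation}
where $\rho$ is used only for $\tau>0$. Then $s^\beta=\Lambda g_{\beta,\tau}+g^*$, and $g^*$ vanishes for $c^2>\tau$. Suppose that Lemma~\ref{lem:cal} applies to $g_{\beta,\tau}$. Using Lemma~\ref{lem:first} for $g^*$, we deduce from \eqref{eq:contra} that
\begin{equation}\label{eq:inner}
\E_{g^*}\log X>-\rho\,\varepsilon_{g_{\beta,\tau}} .
\end{equation}

\emph{Step 3: the curve is almost planar.} We claim that $\D\le\frac1{84}$. For $\beta\ge84$ this follows from Step~1. For $34<\beta<84$ take $\tau=0.04$. Since $X\le W/s^2$, we have $\E_{g^*}\log X\le-\D+\E_{g^*}\cot^2\theta$. So \eqref{eq:inner} and Lemma~\ref{lem:weights}(ii), (iii) give
\[
\D\le0.0082+0.0036<\tfrac1{84}.
\]
By Lemma~\ref{lem:W}, all chords now have length at most $1.2$.

\emph{Step 4: conclusion.} Take $\tau=0.1$ if $\beta\le46$, and $\tau=0.305$ otherwise. By Lemma~\ref{lem:weights}(i), Lemma~\ref{lem:cal} applies with $\varepsilon_{g_{\beta,\tau}}=0$. So \eqref{eq:inner} reads $\E_{g^*}\log X>0$. By Lemma~\ref{lem:weights}(iii), however, $g^*$ satisfies the hypotheses of Theorem~\ref{thm:almost}. This contradiction completes the proof.\qed

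\section{Appendix}

The first lemma was used in the proof of Theorem~\ref{thm:almost}. Recall that $\Phi(z)=\frac12(z+z^2)$ and $\Psi(X)=X-1-\log X$.

\begin{lemma}\label{lem:elem}
Let $0\le M\le1$, $u=1-\sqrt{1-M}$, $0<Y\le1.072$ and $X>0$. If $0\le D\le\min\{X,0.4\}$ and $D^2\le0.1(Y+1-X^2)$, then
\[
X\Phi(M+D^2/X^2)-\Psi(X)\le\Phi(M)+0.3u^2+(0.1Y+0.175Y^2)M+\tfrac12D^2+D^4 .
\]
\end{lemma}

\begin{proof}
We have $X\Phi(M+D^2/X^2)=X\Phi(M)+MD^2/X+D^2/(2X)+D^4/(2X^3)$.

Let first $X=1+\xi\ge1$. Then $\xi\le0.44$, so $\Psi\ge0.38\xi^2$. Put $k=1-u$, so that $M=u(1+k)$. Since
\[
(0.3+\tfrac12M)^2(1+k)^2\le(0.3+\tfrac12M)^2(4-2M)\le1.2\,(0.38+0.8M),
\]
the inequality of arithmetic and geometric means gives $\xi M(0.3+\frac12M)\le(0.38+0.8M)\xi^2+0.3u^2$. Thus
\[
\xi\Phi(M)-\Psi\le0.3u^2+(0.2\xi+0.8\xi^2)M .
\]
Adding $MD^2/X\le0.1(Y-2\xi-\xi^2)M$ and using $\xi\le Y/2$ proves the claim.

Now let $X=1-v<1$. Then $X\Phi(M)+MD^2/X\le\Phi(M)+M(D^2/X-\frac12v)$. The last bracket is nonpositive for $X\le\frac13$. For $X\ge\frac13$ it is at most
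\[
0.1Y+v\,(0.3Y-0.1)\le0.1Y+\tfrac23(0.3Y-0.1)_+\le0.1Y+0.175Y^2 .
\]
With $z=1/X\in[1,1/D]$, it remains to show that
\[
f(z)=\Psi(1/z)-\tfrac12D^2(z-1)-\tfrac12D^4z^3+D^4\ge0 .
\]
We may assume $D>0$. On $[1,1.2]$ we have $f\ge(z-1)^2/2.88-0.8D^2(z-1)+\frac12D^4\ge0$. The function $z^2f'=z-1-\frac12D^2z^2-\frac32D^4z^4$ is concave and is positive at $z=1.2$. So the minimum of $f$ on $[1.2,1/D]$ is attained at an endpoint. Finally, $f(1/D)=-1-\log D+\frac12D^2+D^4$ decreases in $D\in(0,0.4]$ and exceeds $0.02$ at $D=0.4$.
\end{proof}

The second lemma concerns the weights in \eqref{eq:split}. Note that $g_{\beta,0}=s^\beta$.

\begin{lemma}\label{lem:weights}
Let $g=g_{\beta,\tau}$.
\begin{enumerate}
\item[(i)] Condition \eqref{eq:A} holds and $N_g\le0$ in each of the following cases.
\[
\begin{array}{c|ccccc}
\tau&0&0&0&0.1&0.305\\
\beta&(2,8]&[8,16]&[16,34]&[34,46]&[46,\infty)\\
R_0&\pi/2&1.37&1.3&1.25&1.2
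\end{array}
\]
\item[(ii)] For $\tau=0.04$ and $34\le\beta\le84$, condition \eqref{eq:A} holds with $R_0=1.25$, and $\rho\,\varepsilon_g\le0.0036$.
\item[(iii)] For $\beta\ge4$ and $\tau>0$,
\begin{align*}
\E_{g^*}\cot^2\theta&\le\min\Big\{\frac1{\beta-1},\ \frac\tau5+\frac{3\tau^2}{35(1-\tau)}\Big\},\\
\E_{g^*}\cot^4\theta&\le\min\Big\{\frac3{(\beta-1)(\beta-3)},\ \frac{3\tau^2}{35(1-\tau)^2}\Big\}.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
We work on $[0,\pi/2]$ and write $S=s^2$ and $G=g/S$. We call $\{c^2\le\tau\}$ the \emph{plateau} and its complement the \emph{tail}. Put
\[
\zeta=1-\theta\cot\theta=\int_0^1\frac{Sz^2\dd z}{1-S+Sz^2},\qquad\nu=2\zeta-S .
\]
Then
\[
Z=\bar g\,\zeta+\Gamma\cot\theta,\qquad SN_g=\nu-(g-2\Gamma\cot\theta)/\bar g .
\]
The function $\nu$ is convex in $S$, and $\nu\le\zeta\le S$. Moreover $\zeta\ge S/(1+2c)$. Indeed, $s(2+c)/(1+2c)-\theta$ vanishes at $0$ and has derivative $2(1-c)^2(1+c)/(1+2c)^2$.

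\smallskip
\emph{Step 1: the sign of $N_g$.} The estimate $\Gamma\le G\int_0^\theta s^2$ holds everywhere, and $\int_0^\theta s^\beta\le s^{\beta+1}/((\beta+1)c)$. Hence
\begin{equation}\label{eq:N}
SN_g\le\nu-\frac{G\zeta}{\bar g}\ \text{ everywhere},\qquad SN_g\le\nu-\frac{\beta-1}{\beta+1}\,\frac g{\bar g}\ \text{ on the tail}.
\end{equation}
In particular $N_g\le0$ wherever $G\ge\bar g$, which includes the plateau. At $S=0,\ 0.695,\ 0.75,\ 0.8,\ 0.9$, the function $\nu$ is at most $0,\ 0,\ 0.041,\ 0.093,\ 0.268$. By convexity it lies below the linear interpolant of these values, and $\nu\le1$ on $[0.9,1]$. This gives
\[
\nu\le0\ \text{ for }S\le0.695,\qquad\nu\le6S^{17},\qquad\nu\le37S^{23}.
\]
The first of these settles $\tau=0.305$. It also settles $\tau=0$ with $\beta\le4$, because there $G\ge0.695>\bar g$ wherever $\nu>0$.

For $\tau=0$ and $4\le\beta\le34$ we need $\nu\le\frac{\beta-1}{\beta+1}s^\beta/b_\beta$. The right-hand side is log-concave in $\beta$. It equals $1.6S^2$ at $\beta=4$. At $\beta=34$ it exceeds $6.9S^{17}$, since $b_{34}=0.1358\ldots$. Both values suffice.

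For $\tau=0.1$ and $34\le\beta\le46$, we have $\nu\le37\cdot0.9^{22}g\le3.65\,g$ on the tail. Also $\bar g\le\frac2\pi\big(\sqrt{0.1}+\frac{2.7}{35}\big)\le0.251$, and $3.65\cdot0.251<\frac{33}{35}$.

\smallskip
\emph{Step 2: condition \eqref{eq:A} for $\tau=0$ and $\beta\le8$.} Since $\Gamma\ge s^{\beta+1}/(\beta+1)$,
\[
\frac{2Z}g\ge\frac{2b_\beta s^{-j}}{1+2c}+\frac{2c}{3+j},\qquad j=\beta-2 .
\]
We must bound this below by $1-\frac2\pi s$. Jensen's inequality and $\E_{s^2}\log s=\frac12-\log2$ give $2b_\beta\ge e^{-j/5}$.

For $j\le2$ the right-hand side is therefore at least
\[
\frac{1+j(0.8-s)}{1+2c}+\frac{2c}3\Big(1-\frac j3\Big),
\]
which is affine in $j$. At $j=0$ it equals $1-\frac{4c(1-c)}{3(1+2c)}\ge1-\frac49s^2$. At $j=2$ it is at least $\frac{0.6}{1+2c}+\frac{2c}9+\frac23(1-s)\ge0.4+\frac23(1-s)$. Both bounds suffice.

For $2\le j\le6$ use $s^{-j}\ge1+j(1-s)/s$ and $s(1+2c)\le2$. Since $2b_8=\frac{35}{64}$, we get the sufficient bound
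\[
\frac{2b_8}{1+2c}+\frac{2c}9+j\,b_\beta(1-s)\ge0.38+0.67(1-s).
\]

\emph{Step 3: condition \eqref{eq:A} in the other cases.} As $Z\ge\bar gS/(1+2c)$, it suffices to show
\begin{equation}\label{eq:Asuff}
G\,(1+2c)(1-s/R_0)\le2\bar g .
\end{equation}
Let $\tau=0$. By Bernoulli's inequality, $1-s/R_0\le(1-1/R_0)\,s^{-1/(R_0-1)}$, and $s\le e^{-c^2/2}$. For $\beta\in[8,16]$ the left-hand side of \eqref{eq:Asuff} is thus at most
\[
0.271\max_c(1+2c)e^{-1.64c^2}<0.38<2b_{16}=0.392\ldots.
\]
For $\beta\in[16,34]$ it is at most
\[
0.231\max_c(1+2c)e^{-5.33c^2}<0.267<2b_{34}=0.271\ldots.
\]
Let $\tau>0$. The left-hand side of \eqref{eq:Asuff} increases with $c$ on the plateau. On the tail its logarithmic derivative is at most $2-27c<0$. So it is largest at $c=\sqrt\tau$, where for $\tau=0.04,\ 0.1,\ 0.305$ it is less than $0.303,\ 0.394,\ 0.643$. For the last two values of $\tau$, the plateau alone contributes $\frac2\pi(\sqrt{\tau(1-\tau)}+\arcsin\sqrt\tau)>0.395,\ 0.665$ to $2\bar g$. For $\tau=0.04$ we use that $\bar g$ decreases in $\beta$ and that
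\begin{equation}\label{eq:mass}
\bar g_{34,0.04}\approx0.1879<0.1885,\qquad\bar g_{84,0.04}\approx0.1557>0.155 .
\end{equation}
This completes the proof of (i) and of the first claim in (ii).

\smallskip
\emph{Step 4: the bound for $\rho\,\varepsilon_g$.} Let $\tau=0.04$ and $34\le\beta_-\le\beta\le\beta_+\le84$. By \eqref{eq:N} and \eqref{eq:mass}, $N_g\le-1$ on the plateau. On the tail,
\[
N_g\le N:=\nu/S-5\,(S/0.96)^{\beta_+/2-1}.
\]
The ratio $\rho$ decreases in $\beta$. Evaluating the integrals gives the third and fourth columns below. The last two columns define a number $I$ and an interval $J_0$.
\[
\begin{array}{cc|cc|cc}
\beta_-&\beta_+&\rho\text{ at }\beta_-&\int_{\text{tail}}N_+\dd\theta&I&J_0\\\hline
34&54&2.57<2.6&0.0082&0.009&[0.94,1.18]\\
54&70&1.18<1.2&0.0172&0.018&[0.91,1.23]\\
70&84&0.73<0.75&0.0238&0.025&[0.88,1.26]
\end{array}
\]
In each row, $N\le-I/|J_0|$ on the tail outside $J_0$. To the left of $J_0$ this holds because $\nu/S$ increases and is below $-0.038,\ -0.061,\ -0.082$ at the left endpoints. At the right endpoints, $N$ is below $-0.04,\ -0.08,\ -0.16$. From there on $N$ decreases, since $(\nu/S)'\le2$ on the tail, while the subtracted term has derivative at least $0.24\cdot52\cdot0.2>2$.

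Let $J\subset[0,\pi]$ be an interval. If $J$ meets both $J_0$ and $\pi-J_0$, it contains the plateau, of length at least $0.4$, and $\int_JN_g<0$. Otherwise
\[
\int_JN_g\le I-\frac I{|J_0|}\,\big(|J|-|J_0|\big)_+ ,
\]
and so $|J|\int_JN_g\le|J_0|\,I$. Thus $\rho\,\varepsilon_g\le\frac12\rho\,|J_0|\,I\le0.0036$ in all three rows.

\smallskip
\emph{Step 5: the moments.} The ratio $g^*/s^\beta$ decreases in $|c|$. So the moments of $\cot^2\theta$ are at most those for the weight $s^\beta$, which are the first entries in (iii). In the variable $c$, the density of $g^*$ is proportional to $s\,(s^{\beta-2}-\Lambda)_+$. By convexity of $S^{\beta/2-1}$, this is $(\tau-c^2)_+$ times a decreasing function of $|c|$. Hence $\E_{g^*}c^2\le\tau/5$ and $\E_{g^*}c^4\le3\tau^2/35$. The second entries follow from $\cot^2\theta=c^2+c^4/s^2$ and $s^2\ge1-\tau$.
\end{proof}

\end{document}
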